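\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools,mathrsfs,enumitem,tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\NL}[1]{\mathsf{N}_{\sL}^{#1}}
\newcommand{\NR}[1]{\mathsf{N}_{\sR}^{#1}}
\newcommand{\NN}[1]{\mathsf{N}^{#1}}
\newcommand{\fL}{\mathfrak{L}}
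\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\tA}{\mathscr{A}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\one}{\mathfrak{I}}
\newcommand{\bPhi}{\mathbf{\Phi}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\ExMod}{{}^{\mathtt{Ex}}\mathsf{Mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\aststitle}[1]{\begin{center}$\ast\ast\ast$ #1 $\ast\ast\ast$\end{center}}

\begin{document}

\title[A short proof of the characterization of strong identities]{A short proof of the characterization of strong identities of almost-canonically seminormed rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao and Liu characterized the strong identity condition for almost-canonically seminormed rings by orthogonal expansions of the identity, by projectivity of the canonical modules, and by Morita-type equivalences for the thick Zhu algebras. Under further assumptions, they also characterized it by the equivalence for the level-zero Zhu algebra.

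We give a short, self-contained proof of their theorem. A strong identity of level $n$ is represented by a single element of the ring, and this element splits the $n$-th step of the $\Omega$-filtration of every exhaustive module. The characterizations follow from this splitting.

The proof also shows that the level-zero characterization needs no further assumption.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Damiolini, Gibney and Krashen \cite{DGK23} attached to a vertex operator algebra (VOA) its \emph{mode transition algebra} $\fA$. They showed that coinvariants extend along smoothings of nodes exactly when $\fA$ satisfies the \emph{strong identity condition} (\textbf{SIC}). The condition makes sense for any almost-canonically seminormed ring $U$, and in that generality Gao and Liu \cite[Theorem A]{GL26} determined what it means for $U$-modules. Their proof passes through the block structure of $\fA$, the completion of $U$, and duality for induced modules. The definition of SIC, however, only asks for one element in each level. It is natural to ask: \emph{can the theorem be read off from the action of these elements on a module?}

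\subsection*{Results and applications}
We show that it can, and obtain the theorem in a stronger form. The conditions are stated in full at the start of Part~\ref{part2}.

\begin{mainthm}\label{thm:A}
For an almost-canonically seminormed ring $U$ over any commutative ring $\kk$, each of the following is equivalent to SIC.
\begin{enumerate}
\item[\textup{(i)}] \textbf{Topological:} there is a strong identity expansion of $1_U$.
\item[\textup{(i$'$)}] \textbf{Filtered:} the $\Omega$-filtrations of exhaustive left and right modules split, compatibly with the projections between canonical modules.
\item[\textup{(ii)}] \textbf{Homological:} all the canonical modules $\fL^n$ and $\fR^n$ are projective among exhaustive modules.
\item[\textup{(iii)}] \textbf{Categorical:} in every level and on both sides, induction from the thick Zhu algebra is an equivalence onto the exhaustive modules.
\item[\textup{(iii$'$)}] \textbf{Categorical, level zero:} induction is an equivalence from left $\A_0$-modules onto exhaustive left $U$-modules.
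\end{enumerate}
One may replace ``left'' by ``right'' in \textup{(iii$'$)}. Under SIC, the equivalences in \textup{(iii)} and \textup{(iii$'$)} hold for bimodules with any coefficient ring $R$.
\end{mainthm}

The proof rests on one observation. Write a strong identity element of level $n$ as $\sum_i[a_i]\otimes[b_i]$, and put $t=\sum_ia_ib_i\in U_nU_{-n}$. For every exhaustive module $W$, the element $t$ acts on $\Omega_n(W)$ as the projection in a decomposition
\[
\Omega_n(W)=\Omega_{n-1}(W)\oplus U_n\Omega_0(W).
\]
Hence $\Omega_n$ is exact and $W$ is generated by $\Omega_0(W)$, which gives (ii), (iii) and (iii$'$). The projections onto the summands form the expansion in (i). Conversely, each condition lets us recover $t$ from the generators of the canonical modules.

\aststitle{Coefficient rings}

In \cite[Theorems 7.4, 7.8 and 7.11]{GL26}, SIC is deduced from a level-zero equivalence for bimodules with coefficients in a ring $R$. There are three cases, each with a rigidity assumption: $R=\A_0$; $\A_0$ is Frobenius over $R$; or $R=\kk$ and $\A_0$ is augmented. The next result contains all three. It is not needed for Theorem~\ref{thm:A}.

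\begin{mainthm}\label{thm:B}
Let $R$ be a ring with a homomorphism $R\to\A_0$. If induction is an equivalence from $(\A_0|R)$-bimodules onto exhaustive $(U|R)$-bimodules, then SIC holds. The same is true with the sides exchanged.
\end{mainthm}

\subsection*{History}
The objects studied here come from \cite{DGK23}, which builds on \cite{MNT10}. The thick Zhu algebras and the conditions in Theorem~\ref{thm:A} are taken from \cite{GL26}. Our contribution is the proof, together with the removal of the assumptions at level zero.

\aststitle{From strong identities to modules}

The model for the equivalence is Kashiwara's theorem for the Weyl algebra \cite[\S1.6]{HTT08}. For VOAs satisfying SIC, \cite[\S2]{DGK24} treats the graded modules generated in degree zero. The idea of lowering a vector by the $b_i$ and raising it again by the $a_i$ appears there. The splitting of the $\Omega$-filtration is due to Gao and Liu \cite[\S5]{GL26}. They first decompose the Zhu algebras and canonical modules into blocks of $\fA$, pass to the limit to get the expansion, and then use it to grade modules. They obtain the equivalences by computing this grading on induced modules. We get the splitting directly, so neither the block decompositions nor these computations are needed. Our step from the splitting to the equivalences is the classical argument of Gabriel and Mitchell for a small projective generator \cite{Mit65}.

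\aststitle{From modules to strong identities}

That (i$'$) and (ii) split the projections between canonical modules was observed in \cite[\S\S5, 8]{GL26}, and we reuse this. At level zero, \cite[\S7]{GL26} builds strong identities from dual bases, which is the reason for the rigidity assumptions. For VOAs of CFT type, Alekseev and Liu \cite[Theorem 3.6]{AL26} give a related degreewise criterion, which compares induced and coinduced modules on both sides. We use no duality. Instead we observe that (iii$'$) makes a one-sided identity two-sided.

\subsection*{Outline of the paper}
Part~\ref{part1} recalls the definitions and restates SIC inside $U$. Part~\ref{part2} proves Theorem~\ref{thm:A}, using no result from the literature. Part~\ref{part3} proves Theorem~\ref{thm:B} and gives an application and an example.

\part{Basic notions}\label{part1}

\section*{Conventions}
Fix a commutative ring $\kk$. Rings are unital $\kk$-algebras, and ring homomorphisms are $\kk$-linear. Modules are unital, $\kk$ acts centrally on bimodules, and $\otimes$ means $\otimes_\kk$. A product $XY$ of subspaces denotes the span of all products $xy$. Modules are left modules unless stated otherwise, and their homomorphisms need not preserve gradings.

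\section{Almost-canonically seminormed rings and their modules}

\subsection{Almost-canonical seminorms}

\begin{definition}[{\cite[\S A.6]{DGK23}, \cite[\S1.1]{GL26}}]
An \textbf{almost-canonically seminormed ring} is a $\Z$-graded ring $U$ with graded left ideals $\NL{n}U$ $(n\in\Z)$ such that, for all $n,q\in\Z$,
\begin{equation}\label{eq:axioms}
\NL{n}U=UU_{\le-n}+\NL{n+1}U
\qquad\text{and}\qquad
(\NL{n}U)U_q\subset\NL{n-q}U.
\end{equation}
\end{definition}

The first equation is the density axiom, in the form (\texttt{A}2$'$) of \cite{GL26}. The right neighborhoods are $\NR{n}U_p:=\NL{n-p}U_p$. In degree zero the two agree, and we write $\NN{n}U_0$. With the reversed grading and the ideals $\NR{n}U$, the ring $U^{\op}$ again satisfies \eqref{eq:axioms}. So every statement has a \emph{mirror}, obtained by applying it to $U^{\op}$.

Since $UU_{\le-n-1}\subset\NL{n+1}U$, we have
\begin{equation}\label{eq:step}
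\NL{n}U=UU_{-n}+\NL{n+1}U
\qquad\text{and}\qquad
\NN{n}U_0=U_nU_{-n}+\NN{n+1}U_0.
\end{equation}
For $n\in\N$, the \textbf{canonical modules} and the \textbf{Zhu algebra} of level $n$ are
\[
\fL^n:=U/\NL{n+1}U,\qquad
\fR^n:=U/\NR{n+1}U,\qquad
\A_n:=\fL^n_0=\fR^n_0 .
\]
We write $[u]$ for the class of $u\in U$, $1_n$ for the class of $1$, and $\pi_n$ for the projections $\fL^n\to\fL^{n-1}$ and $\fR^n\to\fR^{n-1}$. Note that $\fL^n_p=0$ for $p<-n$, and that
\[
\fL^n_{-n}=U_{-n}/\NL{n+1}U_{-n}=\fR^0_{-n}.
\]

\subsection{Exhaustive modules and induced modules}
For a $U$-module $W$ and $n\in\Z$, put
\[
\Omega_n(W):=\{w\in W\mid (\NL{n+1}U)w=0\}.
\]
The module is \textbf{exhaustive} if it is the union of these subspaces. Submodules, quotients and direct sums of exhaustive modules are exhaustive. The following facts are immediate from \eqref{eq:axioms} and \eqref{eq:step}.
\begin{enumerate}[label=($\Omega$\arabic*)]
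\item\label{O1} $U_p\Omega_n(W)\subset\Omega_{n+p}(W)$, and $\Omega_n(W)=0$ for $n<0$.
\item\label{O2} $\Omega_{n-1}(W)=\{w\in\Omega_n(W)\mid U_{-n}w=0\}$.
\item\label{O3} Evaluation at $1_n$ identifies $\Hom_U(\fL^n,W)$ with $\Omega_n(W)$.
\item\label{O4} If $W$ is graded, then $\Omega_n(W)$ is a graded subspace.
\end{enumerate}
By \ref{O1}, $\fL^n_p=U_p1_n\subset\Omega_{n+p}(\fL^n)$, so $\fL^n$ is exhaustive.

The left \textbf{thick Zhu algebra} is $\tA^{\sL}_n:=\Omega_n(\fL^n)$, with the product $[u][v]=[uv]$. By \ref{O3} it is $\End_U(\fL^n)^{\op}$. For a ring $R$, let $\ExMod(U|R)$ be the category of $(U|R)$-bimodules that are exhaustive over $U$. The tensor--Hom adjunction gives adjoint pairs
\begin{align*}
\bPhi^{\sL}_n:=\fL^n\otimes_{\tA^{\sL}_n}-\ &\colon\ \Mod(\tA^{\sL}_n|R)\rightleftarrows\ExMod(U|R)\ \colon\ \Omega_n,\\
\Phi^{\sL}_0:=\fL^0\otimes_{\A_0}-\ &\colon\ \Mod(\A_0|R)\rightleftarrows\ExMod(U|R)\ \colon\ \Omega_0.
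\end{align*}
Their units and counits are those of the underlying left modules. For the second pair, the unit at $\A_0$ is the inclusion $\A_0\subset\Omega_0(\fL^0)$, and the counit at $W$ has image $U\Omega_0(W)$. The algebra $\tA^{\sR}_n$ and the right-hand functors are the mirrors of these.

The \textbf{completion} $\hU$ is the graded ring with $\hU_p:=\varprojlim_m\fL^m_p$. Its neighborhoods are $\NN{n}\hU_0:=\ker(\hU_0\to\A_{n-1})$, where $\A_{-1}=0$. It acts on every exhaustive module: an element $u=(u_m)_m$ acts on $\Omega_m(W)$ as $u_m$ does. Since $u1_m=u_m$, we have one more fact.
\begin{enumerate}[label=($\Omega$\arabic*),resume]
\item\label{O5} An element of $\hU$ that kills all exhaustive modules is zero. An element of $\hU_0$ that kills $\Omega_{n-1}(W)$ for all exhaustive $W$ lies in $\NN{n}\hU_0$.
\end{enumerate}

\subsection{Strong identities}
The \textbf{mode transition algebra} $\fA$ is the direct sum of the spaces $\fA_{p,-q}:=\fL^0_p\otimes_{\A_0}\fR^0_{-q}$ for $p,q\in\N$. Its product is given on homogeneous elements by
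\[
([a]\otimes[b])\star([c]\otimes[d])=[abc]\otimes[d]=[a]\otimes[bcd]
\]
if $\deg b+\deg c=0$, and is zero otherwise. The \textbf{strong identity condition} asks for elements $\one_n\in\fA_{n,-n}$ $(n\in\N)$ with $\one_p\star\xi=\xi=\xi\star\one_q$ for all $\xi\in\fA_{p,-q}$.

\begin{definition}
An element $t\in\NN{n}U_0$ is a \textbf{left $n$-unit} if $(1-t)\fL^0_n=0$, and a \textbf{right $n$-unit} if $\fR^0_{-n}(1-t)=0$. Explicitly, these conditions read
\[
(1-t)U_n\subset\NL{1}U
\qquad\text{and}\qquad
U_{-n}(1-t)\subset\NL{n+1}U,
\]
respectively. Each is the mirror of the other, and $t=1$ satisfies both for $n=0$.
\end{definition}

\begin{lemma}\label{lem:units}
The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item SIC holds.
\item For each $n\in\N$, some $t\in U_nU_{-n}$ is both a left and a right $n$-unit.
\item For each $n\in\N$, there exist a left $n$-unit and a right $n$-unit.
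\end{enumerate}
In particular, SIC is its own mirror.
\end{lemma}
\begin{proof}
Let $\xi=\sum_i[a_i]\otimes[b_i]\in\fA_{n,-n}$ and $t=\sum_ia_ib_i$. Then $\xi\star-$ acts on $\fA_{n,-q}$ by multiplying the first factor by $t$ on the left. Likewise, $-\star\xi$ acts on $\fA_{p,-n}$ by multiplying the second factor by $t$ on the right. As $\fA_{n,0}=\fL^0_n$ and $\fA_{0,-n}=\fR^0_{-n}$, this proves (a)$\Leftrightarrow$(b).

Clearly (b) implies (c). Conversely, let $t'$ be a left and $t''$ a right $n$-unit, and define $t\in\NN{n}U_0$ by $1-t=(1-t'')(1-t')$. Then $t$ is both. By \eqref{eq:axioms}, it remains so after adding an element of $\NN{n+1}U_0$. By \eqref{eq:step}, we may therefore take $t\in U_nU_{-n}$.
\end{proof}

\part{Characterizations of the strong identity condition}\label{part2}

Here are the conditions of Theorem~\ref{thm:A}, as formulated in \cite[Part 2]{GL26}.
\begin{enumerate}[leftmargin=5.5em,itemsep=3pt]
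\item[(\textbf{SIE})] There is a \textbf{strong identity expansion}: a sequence $(e_n)_{n\in\N}$ in $\hU_0$ such that $\sum_ne_n$ converges to $1$, $e_me_n=0$ for $m\ne n$, and
\[
\hU_{-n}\,e_{<\nu_n}=0=e_{<\nu_n}\,\hU_n\qquad(n\in\N).
\]
Here $e_{<\nu}:=\sum_{m<\nu}e_m$, and $\nu_n\in\N$ is least such that $1-e_{<\nu_n}\in\NN{n}\hU_0$.
\item[($\Omega$\textbf{split})] Every exhaustive left or right module can be given a decomposition $W=\bigoplus_{m\in\N}W_{(m)}$ into subspaces, with $\Omega_n(W)=\bigoplus_{m\le n}W_{(m)}$, in such a way that the maps $\pi_n$ preserve the decompositions.
\item[(\textbf{Proj})] Every $\fL^n$ is projective among exhaustive left modules, and every $\fR^n$ is projective among exhaustive right modules.
\item[($\bPhi\Omega\sL^n_R$)] The pair $\bPhi^{\sL}_n\dashv\Omega_n$ with coefficients in $R$ is an equivalence. The mirror condition is ($\bPhi\Omega\sR^n_R$).
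\item[($\Phi\Omega\sL_R$)] The pair $\Phi^{\sL}_0\dashv\Omega_0$ with coefficients in $R$ is an equivalence. The mirror condition is ($\Phi\Omega\sR_R$).
\end{enumerate}
Thus (i), (i$'$) and (ii) are the first three conditions. Condition (iii) is ($\bPhi\Omega\sL^n_\kk$) and ($\bPhi\Omega\sR^n_\kk$) for all $n$, and (iii$'$) is ($\Phi\Omega\sL_\kk$). For each of them, the proof goes once around the following square.
\[
\begin{tikzcd}[column sep=5em,row sep=large]
(\mathbf{SIC}) \ar[r,Rightarrow,"\S\ref{sec:split}"] &
\Omega_n=\Omega_{n-1}\oplus U_n\Omega_0 \ar[d,Rightarrow,"\ \S\ref{sec:forward}"]\\
\text{left and right $n$-units} \ar[u,Rightarrow,"\text{Lemma \ref{lem:units}}\ "] &
\text{the given condition} \ar[l,Rightarrow,"\S\ref{sec:converse}"]
\end{tikzcd}
\]

\section{Splitting of the \texorpdfstring{$\Omega$}{Omega}-filtration}\label{sec:split}

For an exhaustive module $W$ and $n\in\Z$, put
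\[
W_{(n)}:=U_n\Omega_0(W).
\]
By \ref{O1}, this subspace lies in $\Omega_n(W)$ and vanishes for $n<0$. Clearly $U_pW_{(n)}\subset W_{(n+p)}$, and homomorphisms preserve these subspaces.

\begin{proposition}\label{prop:split}
Assume SIC. For every exhaustive module $W$ and every $n\in\N$,
\[
\Omega_n(W)=\Omega_{n-1}(W)\oplus W_{(n)}.
\]
Hence $\Omega_n(W)=W_{(0)}\oplus\dots\oplus W_{(n)}$ and $W=\bigoplus_{n\in\N}W_{(n)}$.
\end{proposition}
\begin{proof}
Take $t\in U_nU_{-n}$ as in Lemma~\ref{lem:units}(b), and let $w\in\Omega_n(W)$. Then $tw\in W_{(n)}$, because $U_{-n}w\subset\Omega_0(W)$. Also $U_{-n}(1-t)w\subset(\NL{n+1}U)w=0$, so $(1-t)w\in\Omega_{n-1}(W)$ by \ref{O2}. Thus the two subspaces span $\Omega_n(W)$.

Next, $t$ kills $\Omega_{n-1}(W)$ because $U_{-n}$ does. It is the identity on $W_{(n)}$ because $(1-t)U_n\subset\NL{1}U$ kills $\Omega_0(W)$. So the sum is direct.
\end{proof}

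\section{Consequences of the splitting}\label{sec:forward}

Since SIC is its own mirror, it is enough to treat left modules in this section.

\subsection{Projectivity and Morita-type equivalences}

\begin{proposition}\label{prop:proj}
SIC implies \textup{($\Omega$\textbf{split})} and \textup{(\textbf{Proj})}.
\end{proposition}
\begin{proof}
All homomorphisms preserve the decompositions of Proposition~\ref{prop:split}, which gives ($\Omega$\textbf{split}). A surjection of exhaustive modules is therefore surjective on each summand, and so on $\Omega_n=\Hom_U(\fL^n,-)$.
\end{proof}

\begin{proposition}\label{prop:morita}
SIC implies \textup{($\bPhi\Omega\sL^n_R$)} and \textup{($\Phi\Omega\sL_R$)} for all $n$ and $R$.
\end{proposition}
\begin{proof}
We must show that the unit and counit are bijective, so we may forget $R$. On exhaustive modules, $\Omega_n$ is exact by Proposition~\ref{prop:proj}, and it commutes with direct sums. The unit $M\to\Omega_n\bPhi^{\sL}_n(M)$ is the identity for $M=\tA^{\sL}_n$. By a free presentation, it is bijective for all $M$.

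By the triangle identity, $\Omega_n$ then turns the counit into a bijection. So $\Omega_n$ kills the kernel and cokernel of the counit. Both are zero, since every exhaustive module is generated by its $\Omega_0$.

Finally, $\fL^0_p=U_p1_0\subset\fL^0_{(p)}$ for all $p$. Both families are direct sum decompositions of $\fL^0$, so they agree. Hence $\A_0=\tA^{\sL}_0$ and $\Phi^{\sL}_0=\bPhi^{\sL}_0$.
\end{proof}

\subsection{Strong identity expansion}

\begin{proposition}\label{prop:SIE}
SIC implies \textup{(\textbf{SIE})}, with $e_n\in\NN{n}\hU_0$ for all $n$.
\end{proposition}
\begin{proof}
Let $\mathrm{pr}_n$ be the projection of an exhaustive module $W$ onto $W_{(n)}$. It commutes with homomorphisms. On $\fL^m$ it preserves degrees, since the summands are graded by \ref{O4}. Hence
\[
e_n:=(\mathrm{pr}_n(1_m))_m\in\varprojlim_m\A_m=\hU_0 .
\]
Given $w\in\Omega_m(W)$, let $f\colon\fL^m\to W$ send $1_m$ to $w$. Then $e_nw=f(\mathrm{pr}_n(1_m))=\mathrm{pr}_n(w)$. So $e_n$ acts as $\mathrm{pr}_n$ on every exhaustive module.

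Everything now follows from \ref{O5}. The $e_n$ are orthogonal idempotents. Both $e_n$ and $1-e_{<n}$ kill $\Omega_{n-1}$, so they lie in $\NN{n}\hU_0$. Thus $\sum_ne_n=1$ and $\nu_n\le n$. Finally, $\hU_pW_{(m)}\subset W_{(m+p)}$, and $W_{(m)}=0$ for $m<0$. This gives $\hU_{-n}e_m=0=e_m\hU_n$ for all $m<n$.
\end{proof}

\section{Each condition implies the strong identity condition}\label{sec:converse}

By Lemma~\ref{lem:units}, we only have to find a left and a right $n$-unit for each $n\ge1$.

\subsection{The two-sided conditions}

\begin{proposition}\label{prop:converse}
Each of \textup{(i)}, \textup{(i$'$)}, \textup{(ii)} and \textup{(iii)} implies SIC.
\end{proposition}
\begin{proof}
Assume (i). The image of $1-e_{<\nu_n}$ in $\A_n$ is the class of some $t\in\NN{n}U_0$. Projecting $e_{<\nu_n}\hU_n=0$ to $\fL^0$ and $\hU_{-n}e_{<\nu_n}=0$ to $\fL^n$ shows that $t$ is a left and a right $n$-unit.

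Condition (iii) implies (ii), since an equivalence of abelian categories is exact. Under (ii) or (i$'$), we claim that some $y\in\Omega_{n-1}(\fL^n)$ satisfies $\pi_n(y)=1_{n-1}$. Under (ii), take the image of $1_{n-1}$ by a section of $\pi_n$. Under (i$'$), write $1_n=y+x$ with $y\in\Omega_{n-1}(\fL^n)$ and $x\in\fL^n_{(n)}$. Then $\pi_n(x)\in\Omega_{n-1}(\fL^{n-1})\cap\fL^{n-1}_{(n)}=0$, which proves the claim.

By \ref{O4}, we may replace $y$ by its component of degree zero. Then $y=[1-t]$ with $t\in\NN{n}U_0$, and $U_{-n}y=0$ says that $t$ is a right $n$-unit. The mirror argument gives a left $n$-unit.
\end{proof}

\subsection{The Morita-type equivalence of level zero}
The next two lemmas correspond to the counit and the unit of $\Phi^{\sL}_0\dashv\Omega_0$.

\begin{lemma}\label{lem:counit}
Let $W$ be a graded module with $W_p=0$ for $p<-n$. If $W=U\Omega_0(W)$, then $W_0\subset U_nW_{-n}+\Omega_{n-1}(W)$.
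\end{lemma}
\begin{proof}
By \ref{O4}, $W_0=\sum_pU_p\,\Omega_0(W)_{-p}$. The terms with $p>n$ vanish, and those with $p<n$ lie in $\Omega_{n-1}(W)$ by \ref{O1}.
\end{proof}

\begin{lemma}\label{lem:unit}
If $\Omega_0(\fL^0)=\A_0$, then every right $n$-unit is a left $n$-unit.
\end{lemma}
\begin{proof}
Let $t$ be a right $n$-unit and $v\in\fL^0_n\subset\Omega_n(\fL^0)$. The element $w=(1-t)v\in\fL^0_n$ satisfies $U_{-n}w\subset(\NL{n+1}U)v=0$, so $w\in\Omega_{n-1}(\fL^0)$. Suppose $w\ne0$, and let $p<n$ be least with $w\in\Omega_p(\fL^0)$. By \ref{O2} and \ref{O1}, $U_{-p}w$ is a nonzero subspace of $\Omega_0(\fL^0)$. It has degree $n-p>0$, contrary to the hypothesis.
\end{proof}

\begin{theorem}\label{thm:zero}
Suppose that $\Omega_0(\fL^0)=\A_0$ and that $\fL^n=U\Omega_0(\fL^n)$ for all $n$. Then SIC holds. In particular, \textup{(iii$'$)} implies SIC.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:counit} for $W=\fL^n$ gives $t\in U_nU_{-n}$ with $[1-t]\in\Omega_{n-1}(\fL^n)$. Then $U_{-n}[1-t]=0$, so $t$ is a right $n$-unit. It is a left $n$-unit by Lemma~\ref{lem:unit}. Under (iii$'$), the hypotheses hold because the unit at $\A_0$ and the counit at $\fL^n$ are bijective.
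\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Propositions \ref{prop:proj}, \ref{prop:morita} and \ref{prop:SIE} and their mirrors show that SIC implies all the conditions, for all $R$. Proposition~\ref{prop:converse}, Theorem~\ref{thm:zero} and the mirror of the latter give the converses.
\end{proof}

\part{Complements and examples}\label{part3}

\section{Coefficient rings}\label{sec:coeff}

Fix a ring homomorphism $\rho\colon R\to\A_0$ and $n\ge1$. Put $P:=\fR^0_{-n}=\fL^n_{-n}$, an $(\A_0|U_0)$-bimodule, and $K:=U_nU_{-n}$, an ideal of $U_0$. For $b\in P$, $a\in U_n$ and $c\in U_{-n}$, we have $ba\in\fR^0_0=\A_0$ and $b(ac)=(ba)[c]$.

With coefficients in $R$, the argument of Theorem~\ref{thm:zero} produces a right $n$-unit in $K\otimes R$. The next lemma brings it back to $K$. Over a field this only requires a linear form on $R$. We reduce to that case by the usual argument that a maximal counterexample is prime; compare \cite{LR08}.

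\begin{lemma}\label{lem:descent}
Suppose that finitely many $t_i\in K$ and $r_i\in R$ satisfy
\begin{equation}\label{eq:Runit}
b\otimes1=\sum_ibt_i\otimes r_i\quad\text{in }P\otimes R,\quad\text{for all }b\in P.
\end{equation}
Then $Pz=0$ for some $z\in1+K$. Hence there is a right $n$-unit.
\end{lemma}
\begin{proof}
Applying $b\otimes r\mapsto\rho(r)b$ gives $b=\sum_i\rho(r_i)bt_i$. So $P$ is generated over $\A_0$ by the classes of the finitely many elements of $U_{-n}$ used to write the $t_i$.

Call an ideal $\fa\subset\kk$ \emph{good} if $Pz\subset\fa P$ for some $z\in1+K$. The ideal $\kk$ is good. So is any product of two good ideals, and any ideal containing a good one. The inclusion $Pz\subset\fa P$ can be checked on generators of $P$, so every good ideal contains a finitely generated good ideal. Suppose that $0$ is not good. By Zorn's lemma there is an ideal $\fp$ maximal among those that are not good, and $\fp$ is prime by the statement on products.

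Let $F$ be the fraction field of $\kk/\fp$. If $R\otimes F\ne0$, choose a $\kk$-linear map $\lambda\colon R\to F$ with $\lambda(1)=1$. Otherwise $P\otimes F=0$, since $P$ is an $R$-module, and we take $\lambda=0$. In both cases \eqref{eq:Runit} gives $b\otimes1=\sum_ibt_i\otimes\lambda(r_i)$ in $P\otimes F$, which is the localization of $P/\fp P$ at $\fp$. Clearing denominators on the generators of $P$, we find $x\in\kk\setminus\fp$ and $s\in K$ with
\[
xb\equiv bs\qquad\text{for all }b\in P.
\]
Here and below, congruences are modulo $\fp P$.

By maximality, $Pz\subset xP+\fp P$ for some $z\in1+K$. Write $s=\sum_ja_jc_j$ with $a_j\in U_n$ and $c_j\in U_{-n}$. Choose $d_j\in U_{-n}$ with $[c_j]z\equiv x[d_j]$, and put $s'=\sum_ja_jd_j\in K$. For all $b\in P$,
\[
xbz\equiv bsz=\sum_j(ba_j)[c_j]z\equiv x\sum_j(ba_j)[d_j]=xbs'.
\]
Thus $xP(z-s')\subset\fp P$, and therefore $Pz(z-s')\subset\fp P$. Since $z(z-s')\in1+K$, the ideal $\fp$ is good, a contradiction.
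\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Assume ($\Phi\Omega\sL_R$). Through $\rho$, the ring $\A_0$ is an $(\A_0|R)$-bimodule. The unit at this bimodule is bijective, so $\Omega_0(\fL^0)=\A_0$.

The counit at the exhaustive bimodule $W=\fL^n\otimes R$ is surjective. By Lemma~\ref{lem:counit}, there are $t_i\in K$ and $r_i\in R$ with
\[
1_n\otimes1-\sum_i[t_i]\otimes r_i\in\Omega_{n-1}(W).
\]
Multiplying on the left by elements of $U_{-n}$ gives \eqref{eq:Runit}. Now Lemmas \ref{lem:descent}, \ref{lem:unit} and \ref{lem:units} give SIC. The other side is the mirror statement.
\end{proof}

\begin{remark}
Each of the three cases of \cite[\S7]{GL26} comes with a homomorphism $R\to\A_0$. This is clear for $R=\A_0$ and $R=\kk$. In the Frobenius case, $R$ acts on one side of $\A_0$, commuting with multiplication by $\A_0$ on the other side, and we apply this action to $1$. Some hypothesis on $R$ is needed, since ($\Phi\Omega\sL_R$) always holds for $R=0$.
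\end{remark}

\section{An application and an example}

Let $\mathbb{V}$ be a VOA of CFT type over $\mathbb{C}$, and let $U$ be its enveloping algebra. Then $\A_0$ is Zhu's algebra, and admissible $\mathbb{V}$-modules are the exhaustive $U$-modules that admit an $\N$-grading \cite[\S2.2]{AL26}. By \cite[Theorem 5.0.3]{DGK23}, $\mathbb{V}$ satisfies smoothing in the sense of \cite[Definition 5.0.2]{DGK23} if and only if $U$ satisfies SIC. We thus recover \cite[Theorem B]{GL26}.

\begin{corollary}
$\mathbb{V}$ satisfies smoothing if and only if $\Phi^{\sL}_0$ is an equivalence from $\A_0$-modules onto admissible $\mathbb{V}$-modules.
\end{corollary}
\begin{proof}
Under SIC, every exhaustive module is admissible by Proposition~\ref{prop:split}, and Proposition~\ref{prop:morita} applies. Conversely, each $\fL^n$ is admissible after a shift of degrees. So the equivalence yields the hypotheses of Theorem~\ref{thm:zero}.
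\end{proof}

Although one side suffices in (iii$'$), both sides are needed in (ii) and (iii).

\begin{example}
Let $\kk\ne0$ and $U=\kk[x]$, with $\deg x=1$ and $\NL{n}U=UU_{\le-n}$. Every left module is exhaustive, and $\fL^n=\tA^{\sL}_n=U$ for all $n\in\N$. So the left halves of (ii) and (iii) hold. But $U_1U_{-1}=0$ while $\fL^0_1\ne0$, so SIC fails. Here $\Omega_0(\fL^0)=U$ is larger than $\A_0=\kk$, and $t=0$ is a right $1$-unit that is not a left $1$-unit.
\end{example}

\end{document}
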